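# A Short Proof of the Consistency of Universal Directed Information Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao, Permuter, Zhao, Kim, and Weissman showed that any universal probability assignment yields an $L_1$-consistent estimator of the directed information rate of a stationary ergodic finite-alphabet pair, and that pointwise universality gives almost sure consistency. A short proof of this theorem is presented under the same hypotheses. The assignment is compared directly with the predictor that knows the infinite past, and both modes of convergence follow from one pathwise inequality. Beyond the ergodic theorem and the usual formulas for entropy rates, the proof needs only that a likelihood ratio has mean at most one. No equipartition theorem and no Pinsker-type inequality is used. Applying the same fact to an exponentially tilted assignment reduces the other three estimators of those authors to the first. This recovers all four of their consistency theorems, with improved convergence rates under context-tree weighting.

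## I. Introduction

Directed information originates in the work of Marko [1] and Massey [2], and Kramer [3] developed it through the notion of causal conditioning. It characterizes feedback capacity and is widely used to measure the influence of one time series on another; see the monograph [4].

Its estimation from data builds on methods from universal compression. Cai, Kulkarni, and Verdú [5] used context-tree weighting (CTW) to estimate relative entropy. Zhao, Kim, Permuter, and Weissman [6] gave an $L_1$-consistent estimator of the directed information rate. Jiao, Permuter, Zhao, Kim, and Weissman [7] then studied four estimators. Their main theorem states that the first is consistent for every stationary ergodic pair and every universal assignment. For Markov sources, Kontoyiannis and Skoularidou [8] showed that the plug-in estimator attains the rate $n^{-1/2}$. Schürmann [9] obtained central limit theorems for the entropy analogues of the first two estimators under Dirichlet predictors.

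The only proof of the main theorem known to us is the one in [7]. It first compares the assignment with the true conditional law given the *finite* past. The $L_1$ part of this comparison uses a chain of estimates involving the log-sum inequality, Scheffé's identity, Pinsker's inequality, and data processing. The proof then needs an asymptotic equipartition property (AEP) for causally conditional entropy. The almost sure form of this AEP is quoted from [10], and the $L_1$ form is proved separately.

We replace both stages by one comparison with the *infinite* past. The regret of the assignment against this predictor is a sum of two terms, one for $X$ and one for $Y$ given $X$. Neither term can be appreciably negative, and their sum is sublinear, so each is sublinear. The ergodic theorem then finishes the proof.

The ingredients have clear precedents.

- The likelihood ratio bound is known as Barron's inequality [11].
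- The use of the infinite past and of Markov approximations comes from the sandwich argument of Algoet and Cover [12].
- Dębowski [13, Prop. 2] bounds the negative part of a log-likelihood ratio to strengthen convergence of its mean. A similar step occurs in the proof of [7, Lemma 1].
- The splitting into two causal factors appears, for the finite past, in the almost sure part of [7].
- Testing a forecaster against a tilted version of itself is familiar from game-theoretic probability [14].

Our contribution is to arrange these ideas so that the intermediate results of [7] become unnecessary.

Section II fixes notation, and Section III recalls the estimators. Section IV states the results, and Section V concludes. All proofs are in the Appendices. The entire proof of the main theorem consists of Appendices B-A, C-A, and C-B.

## II. Preliminaries

Let $Z_i=(X_i,Y_i)$ be a stationary ergodic process with law $P$ on a finite alphabet $\mathcal Z=\mathcal X\times\mathcal Y$, extended to all integers $i$. We write $Z_i^j=(Z_i,\dots,Z_j)$ and $Z^n=Z_1^n$. Logarithms are natural, $t^+=\max(t,0)$, $t^-=(-t)^+$, and $\ln^+t=(\ln t)^+$.

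A sequence of random functions $s_i$ on $\mathcal Z$ is *predictable* if each $s_i$ is a measurable function of $Z_{-\infty}^{i-1}$. For a pmf $s$ on $\mathcal Z$, we write $s(x)$ for its first marginal and $s(y|x)$ for its conditional, taken to be uniform when $s(x)=0$.

### A. Directed Information

The directed information rate is
$$
\bar I=\lim_{n\to\infty}\frac1n\sum_{i=1}^n\bigl[H(Y_i|Y^{i-1})-H(Y_i|Y^{i-1},X^i)\bigr].
$$
Define the stationary sequences of random pmfs
$$
p_i(z)=P(Z_i=z\mid Z_{-\infty}^{i-1}),\qquad p_i'(y)=P(Y_i=y\mid Y_{-\infty}^{i-1}).
$$
Bounded martingale convergence and the continuity of entropy on the simplex give the textbook formulas [3], [15]
$$
h\triangleq\mathbb E[-\ln p_0(Z_0)]=\lim_{k\to\infty}H(Z_0|Z_{-k}^{-1})=\lim_{n\to\infty}\frac1nH(Z^n) \tag{1}
$$
and
$$
\bar I=\mathbb E\,\xi_0,\qquad \xi_i\triangleq\ln\frac{p_i(Y_i|X_i)}{p_i'(Y_i)}. \tag{2}
$$
The variables $-\ln p_0(Z_0)$, $-\ln p_0(Y_0|X_0)$, and $-\ln p'_0(Y_0)$ are integrable, since they are nonnegative and their means are conditional entropies.

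We use Birkhoff's theorem in its usual form: the averages of an integrable stationary ergodic sequence converge to its mean almost surely and in $L_1$.

### B. Universal Probability Assignment

A probability assignment $Q$ is a family of pmfs $Q(\cdot|z^{i-1})$, with $Q(z^n)=\prod_{i\le n}Q(z_i|z^{i-1})$. As in [7], it is *universal* if, for every stationary $P$,
$$
\frac1n\,\mathbb E\ln\frac{P(Z^n)}{Q(Z^n)}\to0.
$$
It is *pointwise universal* if, for every stationary ergodic $P$,
$$
\limsup_{n\to\infty}\frac1n\ln\frac{P(Z^n)}{Q(Z^n)}\le0\quad\text{a.s.}
$$
Taking $P$ to be i.i.d. uniform shows that a universal assignment is strictly positive.

The estimators use an assignment $Q$ on $\mathcal Z$ and a separate assignment $Q'$ on $\mathcal Y$. Put
$$
q_i(z)=Q(z|Z^{i-1}),\qquad q_i'(y)=Q'(y|Y^{i-1}),
$$
and define the *regrets*
$$
R_n=\sum_{i=1}^n\ln\frac{p_i(Z_i)}{q_i(Z_i)},\qquad R_n'=\sum_{i=1}^n\ln\frac{p'_i(Y_i)}{q'_i(Y_i)}.
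$$
Anything proved for $(Z,Q)$ also holds for $(Y,Q')$, by taking $X$ constant.

### C. Context-Tree Weighting

This subsection is needed only for the results on Markov sources. Let $M=|\mathcal Z|$. For a vector of counts $b=(b(z))_{z\in\mathcal Z}$ with total $m$, the Krichevsky–Trofimov probability [16] is
$$
P_e(b)=\frac{\prod_z\prod_{t=0}^{b(z)-1}(t+1/2)}{\prod_{t=0}^{m-1}(t+M/2)}. \tag{3}
$$
Fix a depth $D$ and an initial context of length $D$. Unfolding the CTW recursion [17], [18] gives
$$
Q(z^n)=\sum_T w(T)\prod_{s\in T}P_e(b_s). \tag{4}
$$
Here $T$ ranges over the sets of strings of length at most $D$ that contain exactly one suffix of each string in $\mathcal Z^D$. The weights $w(T)$ are positive constants summing to one, and $b_s$ counts the symbols of $z^n$ that occur in context $s$.

## III. Four Estimators

Let
$$
\varphi_i(x,y)=\ln\frac{q_i(y|x)}{q_i'(y)},\qquad f(q)=-\sum_{x,y}q(x,y)\ln q(y|x).
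$$
The estimators of [7] are
$$
\begin{aligned}
\hat I_1&=\frac1n\sum_{i=1}^n\varphi_i(X_i,Y_i),&
\hat I_2&=\frac1n\sum_{i=1}^n\bigl[H(q_i')-f(q_i)\bigr],\\
\hat I_3&=\frac1n\sum_{i=1}^n\sum_y q_i(y|X_i)\varphi_i(X_i,y),&
\hat I_4&=\frac1n\sum_{i=1}^n\sum_{x,y}q_i(x,y)\varphi_i(x,y).
\end{aligned}
$$
The first is the difference of the code lengths per symbol, $-\frac1n\ln Q'(Y^n)$ and $-\frac1n\ln Q(Y^n\|X^n)$. The other three replace realized terms of $\hat I_1$ by their averages under the assignments.

In [7], the sums for $\hat I_2$ and $\hat I_4$ run from $2$ to $n+1$. Those versions equal $\bigl((n+1)\hat I_j-c\bigr)/n$, where $\hat I_j$ is evaluated at length $n+1$ and $c$ is its deterministic first summand. All limits and rates below are therefore the same for both conventions.

## IV. Performance Guarantees

We begin with the main theorem, [7, Theorem 1].

**Theorem 1.** *Let $(X,Y)$ be jointly stationary and ergodic with finite alphabets. If $Q$ and $Q'$ are universal, then $\hat I_1\to\bar I$ in $L_1$. If they are also pointwise universal, then $\hat I_1\to\bar I$ almost surely.*

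The proof is in Appendix B-A.

For rates, we say that the *Markov condition* holds if $Q$ and $Q'$ are CTW assignments of depth $D$ and both $Z$ and $Y$ are stationary ergodic Markov chains of order at most $D$. This includes the irreducible aperiodic setting of [7]. Implied constants may depend on the process and on $D$, and in almost sure statements on the sample path.

**Proposition 1.** *Under the Markov condition, $\mathbb E|\hat I_1-\bar I|=O(n^{-1/2})$, and $\hat I_1-\bar I=O(n^{-1/2}(\ln n)^{1/2})$ almost surely.*

The proof is in Appendix B-B. The next theorem contains [7, Theorem 2], which is its $L_1$ part.

**Theorem 2.** *Both assertions of Theorem 1 hold with $\hat I_2$ in place of $\hat I_1$.*

The almost sure part is proved in [7] only for CTW and Markov sources. It is close in spirit to the results of [13] on almost sure Cesàro consistency of universal predictors.

**Proposition 2.** *Under the Markov condition, $\hat I_2-\bar I=O(n^{-1/2}(\ln n)^{1/2})$ in $L_1$ and almost surely.*

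Both are proved in Appendix B-C. The last result contains [7, Theorems 3 and 4].

**Theorem 3.** *Under the Markov condition, for $j=3,4$, we have $\hat I_j-\bar I=O(n^{-1/2}(\ln n)^{3/2})$ in $L_1$ and almost surely.*

The proof is in Appendix B-D. Table I compares the rates.

**Table I. $L_1$ rates under the Markov condition**

| Estimator | In [7] | Here |
|---|---|---|
| $\hat I_1$ | $n^{-1/2}\ln n$ | $n^{-1/2}$ |
| $\hat I_2$ | $n^{-1/2}(\ln n)^{3/2}$ | $n^{-1/2}(\ln n)^{1/2}$ |
| $\hat I_3,\ \hat I_4$ | consistency only | $n^{-1/2}(\ln n)^{3/2}$ |

*Remark 1.* The proof of Theorem 1 uses universality only for the true law, and positivity only along the sample path. It therefore applies with $Q=P$, where it shows that $-\frac1n\ln P(Y^n\|X^n)$ converges to $\mathbb E[-\ln p_0(Y_0|X_0)]$ almost surely and in $L_1$. The causal AEP, which is an input in [7], is thus a by-product here.

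## V. Concluding Remarks

All four consistency theorems of [7] follow by comparing the true predictor with modified versions of the assignment. Exchanging one causal factor handles $\hat I_1$, and tilting handles the other estimators. We have not revisited the minimax lower bound of order $n^{-1/2}$ in [7, Proposition 3]. The rate for $\hat I_1$ has that order, and the results of [9] suggest that the logarithmic factor for $\hat I_2$ can also be removed.

## Appendix A: Some Key Lemmas

The lemmas are stated here, applied in Appendix B, and proved in Appendix C. Theorem 1 needs only the first two.

Call a sequence of nonnegative random variables $N_n$ *negligible* if $\sup_n\mathbb EN_n<\infty$ and $N_n=O(\ln n)$ almost surely. A finite sum of negligible sequences is negligible, and $N_n/n\to0$ both almost surely and in $L_1$. The symbol $N_n$ may denote a different negligible sequence in each formula.

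**Lemma 1.**

*(a) If $L_n\ge0$ and $\mathbb EL_n\le1$ for all $n$, then $\ln^+L_n$ is negligible.*

*(b) If $s_1,\dots,s_n$ are predictable pmfs on $\mathcal Z$, which may depend on $n$, then $L_n=\prod_{i=1}^ns_i(Z_i)/p_i(Z_i)$ satisfies $\mathbb EL_n\le1$.*

**Lemma 2.** *If $Q$ is universal, then $R_n^+/n\to0$ in $L_1$. If $Q$ is also pointwise universal, then $R_n^+/n\to0$ almost surely.*

**Lemma 3.** *Let $Q$ be strictly positive, and let $K$, $B_n>0$, and $u_n\in(0,1]$ be deterministic. Suppose that predictable functions $\psi_i$ satisfy, for all $i\le n$,*
$$
\sum_zq_i(z)\psi_i(z)=0,\qquad \sum_zq_i(z)\,e^{|\psi_i(z)|/B_n}\le K.
$$
*Then there is a negligible $N_n$ such that*
$$
\Bigl|\frac1n\sum_{i=1}^n\psi_i(Z_i)\Bigr|\le B_n\Bigl(\frac{R_n^++N_n}{nu_n}+Ku_n\Bigr).
$$

The last lemma records two well-known properties of CTW [17], [18]. We prove them for completeness.

**Lemma 4.** *The CTW assignment of depth $D$ satisfies $q_i(z)\ge1/(2i+|\mathcal Z|)$. If $Z$ is Markov of order at most $D$, then there is a constant $C$ such that $R_n\le C\ln(n+1)$ for all $n$, almost surely.*

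## Appendix B: Proofs of Theorems and Propositions

### A. Proof of Theorem 1

Write $R_n=U_n+V_n$, where
$$
U_n=\sum_{i=1}^n\ln\frac{p_i(Y_i|X_i)}{q_i(Y_i|X_i)},\qquad V_n=\sum_{i=1}^n\ln\frac{p_i(X_i)}{q_i(X_i)}.
$$
In Lemma 1(b), the choice $s_i(x,y)=p_i(x)q_i(y|x)$ gives $L_n=e^{-U_n}$. The choice $s_i(x,y)=q_i(x)p_i(y|x)$ gives $L_n=e^{-V_n}$. By Lemma 1(a), $U_n^-$ and $V_n^-$ are negligible. Moreover,
$$
-U_n^-\le U_n=R_n-V_n\le R_n^++V_n^-.
$$
Hence $|U_n|\le R_n^++N_n$. Taking $X$ constant gives $|R_n'|\le (R_n')^++N_n$ as well.

By the definitions, $n\hat I_1-\sum_{i\le n}\xi_i=R_n'-U_n$. Therefore
$$
\Bigl|\hat I_1-\frac1n\sum_{i=1}^n\xi_i\Bigr|\le\frac{R_n^++(R_n')^++N_n}{n}. \tag{5}
$$
By Lemma 2, the right side tends to zero in $L_1$, and also almost surely under pointwise universality. By (2) and Birkhoff's theorem, $\frac1n\sum_{i\le n}\xi_i\to\bar I$ in both senses. ∎

### B. Proof of Proposition 1

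By Lemma 4, the right side of (5) is $O(n^{-1}\ln n)$ in $L_1$ and almost surely. It remains to bound $\sum_{i\le n}(\xi_i-\bar I)$.

Under the Markov condition, $\xi_i=g(S_i)$ for a function $g$ of $S_i=Z_{i-D}^i$. The process $S_i$ is a stationary ergodic Markov chain, so it is irreducible on the finite set of blocks of positive probability. Let $\Pi$ be its transition matrix.

The kernel of $\mathrm{Id}-\Pi$ consists of the constants. Its range therefore has codimension one, and so equals the space of functions with stationary mean zero. Thus $g-\bar I=v-\Pi v$ for some function $v$, and
$$
\sum_{i=1}^n(\xi_i-\bar I)=\sum_{i=1}^n\bigl[v(S_i)-\Pi v(S_{i-1})\bigr]+\Pi v(S_0)-\Pi v(S_n).
$$
The last two terms are bounded. The sum on the right is a martingale with increments bounded by some constant $c>0$, so its second moment is at most $c^2n$. This proves the $L_1$ rate.

By the Azuma–Hoeffding inequality, the absolute value of this martingale exceeds $t$ with probability at most $2e^{-t^2/(2nc^2)}$. Taking $t=2c\sqrt{n\ln n}$ and applying the Borel–Cantelli lemma proves the almost sure rate. ∎

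### C. Proofs of Theorem 2 and Proposition 2

Let $\psi_i(x,y)=-\ln q_i(y|x)-f(q_i)$, which has mean zero under $q_i$. Since $0\le f(q_i)\le\ln|\mathcal Y|$,
$$
\sum_{x,y}q_i(x,y)\,e^{|\psi_i(x,y)|}\le|\mathcal Y|\sum_{x,y}\frac{q_i(x,y)}{q_i(y|x)}=|\mathcal Y|^2.
$$
So Lemma 3 applies with $B_n=1$ and $K=|\mathcal Y|^2$. It applies in the same way to $(Y,Q')$, with $\psi_i'(y)=-\ln q_i'(y)-H(q_i')$. Because $n(\hat I_1-\hat I_2)=\sum_{i\le n}[\psi_i'(Y_i)-\psi_i(Z_i)]$, we obtain
$$
|\hat I_1-\hat I_2|\le\frac{R_n^++(R_n')^++N_n}{nu_n}+2|\mathcal Y|^2u_n. \tag{6}
$$

For Theorem 2, take $u_n=1/k$ with $k$ fixed. By Lemma 2, the first term in (6) tends to zero in the required sense. Letting $k\to\infty$ shows that $\hat I_1-\hat I_2\to0$ in that sense, and Theorem 1 completes the proof.

For Proposition 2, take $u_n=\sqrt{\ln(n+1)/n}$. By Lemma 4, the right side of (6) is $O(u_n)$ in $L_1$ and almost surely. Now apply Proposition 1. ∎

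### D. Proof of Theorem 3

For $j=3$ and $j=4$, respectively, set
$$
\psi_i(x,y)=\varphi_i(x,y)-\sum_{\tilde y}q_i(\tilde y|x)\varphi_i(x,\tilde y),
\qquad
\psi_i(x,y)=\varphi_i(x,y)-\sum_{z}q_i(z)\varphi_i(z).
$$
In each case $\psi_i$ is predictable, has mean zero under $q_i$, and satisfies $\sum_{i\le n}\psi_i(Z_i)=n(\hat I_1-\hat I_j)$.

For $i\le n$, Lemma 4 places both $q_i(y|x)$ and $q_i'(y)$ in the interval $[1/(2n+|\mathcal Z|),1]$. Hence $|\psi_i|\le B_n\triangleq2\ln(2n+|\mathcal Z|)$. Apply Lemma 3 with $K=e$ and $u_n=\sqrt{\ln(n+1)/n}$, and bound $R_n^+$ by Lemma 4. This gives $\hat I_1-\hat I_j=O(B_nu_n)$ in $L_1$ and almost surely. Proposition 1 completes the proof. ∎

## Appendix C: Proofs of Technical Lemmas

### A. Proof of Lemma 1

(a) Since $\ln^+L_n\le L_n$, we have $\mathbb E\ln^+L_n\le1$. The series $\sum_nL_n/n^2$ has finite mean, so almost surely $L_n\le n^2$ for all large $n$.

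(b) We have $p_i(Z_i)>0$ almost surely, and
$$
\mathbb E\Bigl[\frac{s_i(Z_i)}{p_i(Z_i)}\Bigm|Z_{-\infty}^{i-1}\Bigr]=\sum_{z:\,p_i(z)>0}s_i(z)\le1.
$$
Apply this successively for $i=n,n-1,\dots,1$. ∎

### B. Proof of Lemma 2

*1) $L_1$ convergence.* By universality and (1),
$$
\mathbb ER_n=\mathbb E\ln\frac{P(Z^n)}{Q(Z^n)}+H(Z^n)-nh=o(n).
$$
Lemma 1 with $s_i=q_i$ shows that $\mathbb ER_n^-$ is bounded. Hence $\mathbb ER_n^+=\mathbb ER_n+\mathbb ER_n^-=o(n)$.

*2) Almost sure convergence.* Fix $k$, and let
$$
P_k(z^n)=P(z^k)\prod_{i=k+1}^nP(z_i|z_{i-k}^{i-1})
$$
be the Markov approximation of order $k$. Since it is a pmf, $\mathbb E[P_k(Z^n)/P(Z^n)]\le1$. Pointwise universality, Lemma 1(a), and Birkhoff's theorem give, in that order,
$$
\limsup_n\frac{-\ln Q(Z^n)}n\le\limsup_n\frac{-\ln P(Z^n)}n\le\lim_n\frac{-\ln P_k(Z^n)}n=H(Z_0|Z_{-k}^{-1})\quad\text{a.s.}
$$
Letting $k\to\infty$ and using (1), the left side is at most $h$. Birkhoff's theorem also gives $\frac1n\sum_{i\le n}\ln p_i(Z_i)\to-h$. Adding the two yields $\limsup_nR_n/n\le0$ almost surely. ∎

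### C. Proof of Lemma 3

Fix $n$ and write $u=u_n$ and $B=B_n$. For $\sigma=\pm1$, define the predictable pmfs
$$
s_i(z)=q_i(z)\,e^{\sigma u\psi_i(z)/B}/c_i,
$$
where $c_i$ is the normalizing constant. The exponential series shows that $e^{ut}\le1+ut+u^2e^{|t|}$ for all real $t$. The hypotheses therefore give $c_i\le1+Ku^2\le e^{Ku^2}$. The corresponding ratio $L_{n,\sigma}$ in Lemma 1(b) then satisfies
$$
\ln L_{n,\sigma}\ge\frac{\sigma u}{B}\sum_{i=1}^n\psi_i(Z_i)-R_n-nKu^2.
$$
Rearranging for both signs proves the claim with $N_n=\ln^+L_{n,1}+\ln^+L_{n,-1}$, which is negligible by Lemma 1. ∎

### D. Proof of Lemma 4

By (3), adding one symbol to counts with total $m$ multiplies $P_e$ by at least $1/(2m+M)$. Applying this to every term of (4) proves the lower bound on $q_i$.

Next let $b$ have total $m\le n$. The numerator in (3) is at least $\prod_z\bigl(b(z)!/(2n)\bigr)$. The denominator is at most $m!\binom{m+M-1}{M-1}\le m!\,(2n)^M$. Since a multinomial probability is at most one, every pmf $\theta$ on $\mathcal Z$ satisfies
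$$
P_e(b)\ge(2n)^{-2M}\,\frac{\prod_zb(z)!}{m!}\ge(2n)^{-2M}\prod_z\theta(z)^{b(z)}. \tag{7}
$$

Keep only the term $T=\mathcal Z^D$ in (4). Remove the first $\min(D,n)$ symbols from the counts, at the cost of a factor no smaller than $(2n+M)^{-D}$. Then apply (7) in each of the $M^D$ contexts, taking $\theta$ to be the true transition law from that context (arbitrary for contexts of probability zero). Almost surely,
$$
Q(Z^n)\ge w(\mathcal Z^D)\,(2n+M)^{-D}\,(2n)^{-2M^{D+1}}\prod_{i=D+1}^np_i(Z_i).
$$
Since $p_i(Z_i)\le1$ for $i\le D$, taking logarithms gives $R_n\le C\ln(n+1)$. ∎
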